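\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[text={7.0in,9.5in},centering,includefoot,foot=0.6in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}

\def\Re{\mathop\mathrm{Re}\nolimits}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{A short proof of the selection of bars and dipoles\\
in a model of the Navier-Stokes equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eight-mode model of Beck, Cooper and Spiliopoulos for two dimensional flow of viscosity $\nu$ on a torus of aspect ratio $\delta\approx1$ is revisited. Their main result is that the model typically selects a dipole when $\delta=1$ and a bar state when $\delta\neq1$. We give short, self-contained proofs of both parts. For $\delta\neq1$, one differential inequality shows that the ratio of the low modes, corrected by a concave function of the high modes, decays at least at the linear rate. This gives the selection theorem with constants uniform in $\nu$ and $\delta$, without a decay estimate for the high modes, a splitting of time scales, or a bootstrap. For $\delta=1$, a change of time turns the motion of the normalized low modes into a rotation that lasts for a finite time. The stable manifolds can then be read off, and they are obtained globally.
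\end{abstract}

%%%%%%%%%%%%%%

\section{Introduction}\label{intro}

The vorticity of an incompressible fluid on the periodic domain $D_\delta=[0,2\pi\delta]\times[0,2\pi]$ obeys
\begin{equation}\label{E:vort}
\partial_t\omega=\nu\Delta\omega-\uu\cdot\nabla\omega,\qquad \uu=(\partial_y,-\partial_x)(-\Delta)^{-1}\omega .
\end{equation}
When $\nu$ is small and $\delta$ is near one, solutions are observed to spend long times near two kinds of quasi-stationary states. These are the bar states, such as the $x$-bar $e^{-\nu t/\delta^2}\sin(x/\delta)$ and the $y$-bar $e^{-\nu t}\sin y$, and the dipoles, which are sums of an $x$-bar and a $y$-bar. Both were singled out by the entropy arguments and simulations of \cite{Yin}, and rapid decay for an approximate linearization about a bar state was proved in \cite{BeckWayne}. The randomly forced simulations of \cite{BouchetSimonnet} indicated that the aspect ratio decides which of the two dominates. For steady forced flows on nearly square tori, a related selection problem is treated in \cite{Chen}.

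Write $\hat\omega(k_1,k_2)$ for the coefficient of $e^{\rmi(k_1x/\delta+k_2y)}$ in $\omega$. In \cite{BCS}, Beck, Cooper and Spiliopoulos derived from \eqref{E:vort} an ODE model for the low modes $\omega_1=\hat\omega(1,0)$, $\omega_3=\hat\omega(0,1)$ and the high modes $\omega_5=\hat\omega(1,1)$, $\omega_7=\hat\omega(1,-1)$. The selected state is recorded by the limit of
\[
R(t)=\frac{|\omega_1(t)|^2}{|\omega_3(t)|^2},
\]
which is $0$ for a $y$-bar, $\infty$ for an $x$-bar, and anything else for a dipole. Their main result has two parts. If $\delta=1$, the possible limits of $R$ label a family of stable manifolds, whose quadratic expansion is explicit \cite[Theorem 3.4]{BCS}. If $\delta<1$ and $|\delta^2-1|<\eta$, with $\eta$ and $\nu$ small, then $R(t)\le M_2e^{-2\nu(\delta^{-2}-1)t}$. Here $R(0)$ may be as large as a multiple of $\min(\eta^{-1},\nu^{-1})$, and $M_2$ does not depend on $\eta$ or $\nu$ \cite[Theorem 4.4]{BCS}. The result is summarized in \cite{BCLS}, where noise is added to the model. We know of no proof other than the original one, and the aim of this paper is to give a simpler proof of both parts. As in \cite{BCS}, the theorems concern the model and not \eqref{E:vort} itself.

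The model is recalled in \S\ref{CM}, and the case $\delta=1$ is treated in \S\ref{Sym}. The argument in \cite{BCS} uses an invariant manifold theorem and then diagonalizes an eight-dimensional system. We use instead that both high modes are multiplied by one scalar factor as time passes. With the integral of that factor as the new time, the normalized low modes solve a linear equation with constant coefficients on a finite interval. This leads to Theorem \ref{T:sym}. The Taylor coefficients of the manifolds are checked in a short appendix.

The case $\delta\neq1$ is treated in \S\ref{Asym}, which can be read independently of \S\ref{Sym}. The argument in \cite{BCS} bounds the low modes from below, estimates the high modes in two time regimes, inserts these bounds into a Duhamel formula for $R$, and closes a bootstrap in a weighted norm. All of these steps are replaced here by Lemma \ref{L:key}, from which Theorem \ref{T:asym} follows by Gronwall's inequality.

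Two known ideas lie behind that lemma. The first is to cancel the nonlinearity by combining energy and enstrophy, as in Marchioro's stability theorem \cite{Marchioro} and in the study of Dirichlet quotients and selective decay \cite{CFKM,FoiasSaut,Matthaeus}. Used alone, it requires $|\omega_5|^2+|\omega_7|^2=\cO(\eta)$ initially; see Remark \ref{R:energy}. The second is to rescale one component of a Lyapunov function nonlinearly so that its dissipation absorbs a coupling term, a standard device in control theory \cite{SontagTeel}. What we add is a rescaling that removes the smallness condition and keeps the exact decay rate.

%%%%%%%%%%%%%%

\section{Center Manifold Model}\label{CM}

We take the outcome of the center manifold reduction in \cite[\S2]{BCS} as the definition of the model. Let $\nu>0$ and $\sqrt{2/3}<\delta<\sqrt{3/2}$, and put
\begin{align*}
a_1&=\frac{1}{\delta(1+\delta^2)}, & b_1&=\frac{3\delta^6}{2(4+\delta^2)(1+\delta^2)^2}, & c_1&=\frac{\delta^6(3+\delta^2)}{2(4+\delta^2)(1+\delta^2)},\\
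a_3&=\frac{\delta^3}{1+\delta^2}, & b_3&=\frac{3\delta^2}{2(1+4\delta^2)(1+\delta^2)^2}, & c_3&=\frac{1+3\delta^2}{2\delta^2(1+4\delta^2)(1+\delta^2)},
\end{align*}
together with $\lambda=\delta^{-2}$ and $\varepsilon=a_1-a_3=(1-\delta^2)/\delta$. With the abbreviations
\[
X=|\omega_1|^2,\qquad Y=|\omega_3|^2,\qquad A=X+Y,\qquad B=|\omega_5|^2+|\omega_7|^2,\qquad W=c_1X+c_3Y,
\]
the model is the following system on $\mathbb{C}^4$:
\begin{equation}\label{E:model}
\begin{aligned}
\dot\omega_1&=-\nu\lambda\omega_1+a_1(\omega_3\omega_7-\bar\omega_3\omega_5)+\nu^{-1}b_1B\omega_1,\\
\dot\omega_3&=-\nu\omega_3+a_3(\bar\omega_1\omega_5-\omega_1\bar\omega_7)+\nu^{-1}b_3B\omega_3,\\
\dot\omega_5&=-\nu(1+\lambda)\omega_5+\varepsilon\omega_1\omega_3-\nu^{-1}W\omega_5,\\
\dot\omega_7&=-\nu(1+\lambda)\omega_7-\varepsilon\omega_1\bar\omega_3-\nu^{-1}W\omega_7 .
\end{aligned}
\end{equation}
A subscript $0$ denotes an initial value. The quadratic terms act on $X$, $Y$ and $B$ only through the transfer term $T=2\Re[\bar\omega_1(\omega_3\omega_7-\bar\omega_3\omega_5)]$:
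\begin{equation}\label{E:XYB}
\begin{aligned}
\dot X&=-2\nu\lambda X+a_1T+2\nu^{-1}b_1BX,\\
\dot Y&=-2\nu Y-a_3T+2\nu^{-1}b_3BY,\\
\dot B&=-2\nu(1+\lambda)B-\varepsilon T-2\nu^{-1}WB .
\end{aligned}
\end{equation}
When these are added, $T$ cancels. Since $b_1/c_1=\frac{3}{(1+\delta^2)(3+\delta^2)}<1$ and $b_3/c_3=\frac{3\delta^4}{(1+\delta^2)(1+3\delta^2)}<1$, we get
\begin{equation}\label{E:global}
A(t)+B(t)\le(A_0+B_0)e^{-2\nu\min(1,\lambda)t}.
\end{equation}
In particular, solutions exist for all $t\geq0$.

%%%%%%%%%%%%%%

\section{Symmetric Torus}\label{Sym}

Let $\delta=1$, so that $\lambda=1$, $\varepsilon=0$, $a_j=1/2$, $b_j=3/40$ and $c_j=1/5$. By \eqref{E:XYB}, the pair $(A,B)$ solves the closed system
\begin{equation}\label{E:AB}
\dot A=-2\nu A+\frac{3}{20\nu}AB,\qquad \dot B=-2\kappa B,\qquad\text{where }\kappa=2\nu+\frac{A}{5\nu}.
\end{equation}
For a solution of \eqref{E:AB}, define a damping factor, a new time, and its final value by
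\[
g(t)=\exp\Big(-\int_0^t\kappa\,\rmd t'\Big),\qquad s(t)=\int_0^tg\,\rmd t',\qquad S(A_0,B_0)=\int_0^\infty g\,\rmd t'.
\]

\begin{Lemma}\label{L:clock}
Suppose that $|A_0|+|B_0|<\nu^2$, or that $A_0,B_0\geq0$. Then $A$, $B$, $g$ and $S-s$ are $\cO(e^{-2\nu t})$, and $S$ is analytic near $(A_0,B_0)$. In the first case, $S<1/\nu$.
\end{Lemma}

\begin{proof}
In the first case, allow complex data. While $|A|+|B|<\nu^2$,
\[
\frac{\rmd}{\rmd t}(|A|+|B|)\le-2\nu|A|-4\nu|B|+\frac{11}{20\nu}|A||B|\le-2\nu(|A|+|B|).
\]
Hence $|A|+|B|\le\nu^2e^{-2\nu t}$ and $|g|\le e^{1/10}e^{-2\nu t}$ for all $t\geq 0$. So $|S|<1/\nu$, and $S$ is a uniform limit of analytic functions of the data. Nonnegative data reach the first case at a finite time $t_1$ by \eqref{E:global}, and near such data $S(A_0,B_0)=s(t_1)+g(t_1)S(A(t_1),B(t_1))$.
\end{proof}

The result of \cite{BCS} is phrased in terms of $R$, $A$ and
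\begin{equation}\label{E:vars}
w=|\omega_5|^2,\qquad z=|\omega_7|^2,\qquad P=\frac{\omega_1\bar\omega_7}{\omega_3},\qquad Q=\frac{\bar\omega_1\omega_5}{\omega_3}.
\end{equation}
Put $\xi=(A,w,z,P_{re},P_{im},Q_{re},Q_{im})$, where the subscripts denote real and imaginary parts, and let $D=P_{re}-Q_{re}$ and $B=w+z$. Differentiating, and using $|P|^2=Rz$ and $|Q|^2=Rw$, gives for $0<R<\infty$
\begin{equation}\label{E:PQ}
\begin{gathered}
\dot R=(1+R)D,\qquad \dot A=-2\nu A+\frac{3}{20\nu}AB,\qquad \dot w=-2\kappa w,\qquad \dot z=-2\kappa z,\\
\dot P=-\kappa P+\frac z2(1-R)+PD+\frac P2\Big(\bar Q-\frac QR\Big),\qquad
\dot Q=-\kappa Q+\frac w2(R-1)+QD+\frac Q2\Big(\frac PR-\bar P\Big).
\end{gathered}
\end{equation}
We regard \eqref{E:PQ} as a system for $(R,\xi)\in(0,\infty)\times\mathbb{R}^7$. Every point $(r,0)$ is a fixed point.

\begin{Theorem}\label{T:sym}
Let $\delta=1$ and $\nu>0$.
\begin{enumerate}
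\item[(i)] Along every solution of \eqref{E:model} with $A_0>0$, $R(t)$ has a limit in $[0,\infty]$. The data with limit $r$ form an invariant analytic manifold $\mathcal{N}_r\subset\mathbb{C}^4$, of real codimension one if $0<r<\infty$ and two if $r=0$ or $\infty$. Thus almost every solution selects a dipole. On $\mathcal{N}_r$ with $0\le r<\infty$, we have $(R,\xi)=(r,0)+\cO(e^{-2\nu t})$ as $t\to\infty$.
\item[(ii)] For $0<r<\infty$, the fixed point $(r,0)$ of \eqref{E:PQ} has an analytic local stable manifold $\mathcal{M}_r=\{R=f(\xi;r)\}$, on which solutions converge at the rate $\cO(e^{-2\nu t})$. Moreover, $f=r+(1+r)(h_1+h_2)+\cO(|\xi|^3)$, where
\begin{equation}\label{E:h}
\begin{aligned}
h_1&=-\frac{D}{2\nu}+\frac{(r-1)B}{16\nu^2},\\
h_2&=\Big[\frac{AD}{40\nu^3}-\frac{(r-1)AB}{160\nu^4}\Big]
+\Big[-\frac{(3r+1)BD}{96\nu^3}+\frac{(r-1)(3r+2)B^2}{768\nu^4}\Big]\\
&\quad-\frac{r-1}{r}\Big[\frac{P_{re}Q_{re}}{8\nu^2}+\frac{(r-1)(wP_{re}-zQ_{re})}{96\nu^3}-\frac{(r-1)^2wz}{768\nu^4}\Big]
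-\frac{r+1}{r}\,\frac{P_{im}Q_{im}}{8\nu^2}.
\end{aligned}
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) By \eqref{E:model}, $\omega_5(t)=g(t)\omega_5(0)$ and $\omega_7(t)=g(t)\omega_7(0)$. By \eqref{E:AB}, $A$ stays positive, and dividing by $\sqrt A$ removes the linear and cubic terms from the first two equations of \eqref{E:model}. The unit vector $v=(v_1,v_3)=(\omega_1,\omega_3)/\sqrt A$ therefore solves
\[
\frac{\rmd v}{\rmd s}=Lv,\qquad Lv:=\tfrac12\big(v_3\,\omega_7(0)-\bar v_3\,\omega_5(0),\ \bar v_1\,\omega_5(0)-v_1\,\bar\omega_7(0)\big).
\]
The map $L$ is constant, real linear, and skew-symmetric on $\mathbb{C}^2=\mathbb{R}^4$. Hence
\[
v(t)=e^{s(t)L}v(0)=e^{SL}v(0)+\cO(e^{-2\nu t}).
\]
So $R=|v_1|^2/|v_3|^2$ converges, at the stated rate if the limit is finite. In that case $\xi=\cO(e^{-2\nu t})$ by Lemma \ref{L:clock}, since $|P|^2+|Q|^2=RB_0g^2$.

Now consider the analytic map $(\omega_1,\omega_3,\omega_5,\omega_7)\mapsto(e^{SL}(\omega_1,\omega_3),\omega_5,\omega_7)$ on the initial data with $A>0$. It preserves $A$, $\omega_5$ and $\omega_7$, and so it preserves $S$ and $L$. Replacing $S$ by $-S$ thus gives an analytic inverse. This diffeomorphism carries $\mathcal{N}_r$ onto $\{|\omega_1|^2=r|\omega_3|^2\}$, or onto $\{\omega_3=0\}$ if $r=\infty$. These are submanifolds of $\{A>0\}$ of the stated codimensions. Invariance holds because the limit of $R$ is the same for all points of an orbit.

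(ii) The same change of time applies to \eqref{E:PQ}. We have $w=g^2w_0$ and $z=g^2z_0$, and $p=P/g$, $q=Q/g$, $d=p_{re}-q_{re}$ satisfy
\[
\frac{\rmd R}{\rmd s}=(1+R)d,\qquad
\frac{\rmd p}{\rmd s}=\frac{z_0}2(1-R)+pd+\frac p2\Big(\bar q-\frac qR\Big),\qquad
\frac{\rmd q}{\rmd s}=\frac{w_0}2(R-1)+qd+\frac q2\Big(\frac pR-\bar p\Big).
\]
This system is analytic for $R>0$, and its solution is constant when $\xi_0=0$. For data near $(r,0)$, the solution therefore exists on $0\le s\le1/\nu$ and is analytic in $s$ and the data. By Lemma \ref{L:clock}, $\xi(t)$ and $R(t)-R_\infty$ are $\cO(e^{-2\nu t})$, where $R_\infty:=R|_{s=S}$ is analytic in $(R_0,\xi_0)$. Since $R_\infty(R_0,0)=R_0$, the implicit function theorem shows that $\{R_\infty=r\}$ is locally an analytic graph $R=f(\xi;r)$. It is locally invariant, as $R_\infty$ is constant on orbits. The coefficients \eqref{E:h} are verified in the appendix.
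\end{proof}

\begin{Remark}
Multiplying out \eqref{E:h} gives the polynomial in \cite[Theorem 3.4]{BCS}, because $r(3r+1)+(r-1)^2=4r^2-r+1$ and $2r(3r+2)+(r-1)^2=7r^2+2r+1$. That theorem also lists $r=0$, where the polynomial is undefined. Its other assertions at $r=0$ follow from (i), on taking for $\mathcal{M}_0$ the image of $\mathcal{N}_0$ in the variables $(R,\xi)$ near the origin. This set is again a graph over its projection to $\xi$: on it, $R=(|P|^2+|Q|^2)/B$ if $B>0$, and $R=0$ if $B=0$.
\end{Remark}

%%%%%%%%%%%%%%

\section{Asymmetric Torus}\label{Asym}

Now let $\delta<1$; the case $\delta>1$ is reduced to this one at the end of the section. Then $\lambda>1$, the numbers $\varepsilon,a_1,a_3$ lie in $(0,1)$, and
\[
\frac{b_1}{b_3}=\frac{\delta^4(1+4\delta^2)}{4+\delta^2}<1 .
\]
If $T$ were absent from \eqref{E:XYB}, then $R=X/Y$ would decay at least at the rate $\gamma:=2\nu(\lambda-1)$. We absorb $T$ into the derivative of a function of $B$. Define
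\begin{equation}\label{E:phi}
\varphi(B)=\frac1\varepsilon\int_0^B\min\Big\{1,\Big(\frac{B_*}{u}\Big)^{\alpha}\Big\}\,\rmd u,\qquad
B_*=\frac{\varepsilon^2\nu^2}{2c_1c_3},\qquad \alpha=\frac1{1+\lambda}<\frac12 .
\end{equation}
This function is nonnegative and $C^1$ on $[0,\infty)$.

\begin{Lemma}\label{L:key}
Every solution of \eqref{E:model} satisfies
\[
T+\frac{\rmd}{\rmd t}\varphi(B)\le-2\nu\lambda\,\varphi(B).
\]
\end{Lemma}

\begin{proof}
By \eqref{E:XYB},
\[
T+\frac{\rmd}{\rmd t}\varphi(B)=\Big[(1-\varepsilon\varphi'(B))T-\frac2\nu WB\varphi'(B)\Big]-2\nu(1+\lambda)B\varphi'(B).
\]
The bracket is nonpositive. If $B\le B_*$, this holds because $\varepsilon\varphi'(B)=1$. If $B>B_*$, then $0<1-\varepsilon\varphi'(B)<1$, while $W\geq2\sqrt{c_1c_3XY}$ and $\alpha<1/2$ give
\[
|T|\le2\sqrt{2XYB}\le\frac{2W\sqrt B}{\sqrt{2c_1c_3}}=\frac{2WB}{\varepsilon\nu}\Big(\frac{B_*}{B}\Big)^{1/2}\le\frac2\nu WB\varphi'(B).
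\]
For the last term, note that $u^\alpha\varphi'(u)$ is nondecreasing, so that
\[
\varphi(B)\le B^\alpha\varphi'(B)\int_0^Bu^{-\alpha}\,\rmd u=\frac{1+\lambda}{\lambda}B\varphi'(B).\qedhere
\]
\end{proof}

\begin{Proposition}\label{P:ratio}
Let $\nu>0$ be arbitrary. If $Y_0>a_3\varphi(B_0)$, then $\omega_3$ never vanishes, and
\begin{equation}\label{E:ratio}
R(t)\le\frac{X_0+a_1\varphi(B_0)}{Y_0-a_3\varphi(B_0)}\,e^{-\gamma t}\qquad\text{for all }t\geq0 .
\end{equation}
\end{Proposition}

\begin{proof}
Put $F=X+a_1\varphi(B)\geq X$, $G=Y-a_3\varphi(B)\le Y$ and $\mu=2b_3B/\nu\geq0$. From \eqref{E:XYB}, Lemma \ref{L:key}, $b_1<b_3$ and $\lambda>1$,
\begin{align*}
\dot F&\le-2\nu\lambda X-2\nu\lambda a_1\varphi(B)+\mu X\le(\mu-2\nu\lambda)F,\\
\dot G&\geq-2\nu Y+2\nu\lambda a_3\varphi(B)+\mu Y\geq(\mu-2\nu)G .
\end{align*}
By Gronwall's inequality, $G$ stays positive and $R\le F/G\le(F_0/G_0)e^{-\gamma t}$.
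\end{proof}

To obtain \cite[Theorem 4.4]{BCS}, it only remains to estimate the number $\varphi(B_0)$. As in that paper, the sizes $A_0$ and $B_0$ of the data are fixed and may enter the constants.

\begin{Theorem}\label{T:asym}
Given $A_0>0$ and $B_0\geq0$, there is a $K>0$, depending on nothing else, with the following property. Let $\sqrt{2/3}<\delta<1$, $|\delta^2-1|<\eta\le K$ and $0<\nu\le K$. If
\[
R_0\le R^*:=K\min(\eta^{-1},\nu^{-1}),
\]
then $R(t)\le M_2e^{-\gamma t}$ for all $t\geq0$, with $M_2=2R_0+1$.
\end{Theorem}

\begin{proof}
Let $\sigma=1-2\alpha=(1-\delta^2)/(1+\delta^2)\le\varepsilon/2$ and $m=\max(\varepsilon,\nu)\le2\max(\eta,\nu)$. Then
\[
\varepsilon^{-\sigma}\nu^{1-\sigma}\le\varepsilon^{-\sigma}m^{1-\sigma}\le\varepsilon^{-2\sigma}m\le\varepsilon^{-\varepsilon}m\le2m .
\]
Since $c_1c_3$ is bounded away from zero on our range of $\delta$, \eqref{E:phi} gives
\begin{equation}\label{E:size}
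\varphi(B_0)\le\frac{B_*^\alpha B_0^{1-\alpha}}{\varepsilon(1-\alpha)}
\le\frac{2B_0^{1-\alpha}}{(2c_1c_3)^\alpha}\,\varepsilon^{-\sigma}\nu^{1-\sigma}
\le C(1+B_0)\max(\eta,\nu)
\end{equation}
for an absolute constant $C$. Take $K=A_0/(4C(1+B_0))$. The hypotheses give $R^*\geq\max(1,R_0)$, and so
\[
\varphi(B_0)\le\frac{A_0}{4R^*}\le\frac{A_0}{2(1+R_0)}=\frac{Y_0}2 .
\]
As $a_1,a_3<1$, Proposition \ref{P:ratio} applies, and the fraction in \eqref{E:ratio} is at most $2R_0+1$.
\end{proof}

\begin{Remark}
The constant $M_2$ is independent of $\nu$ and $\eta$. It depends on $R_0$, as it does in the proof in \cite{BCS}; setting $t=0$ shows that $M_2\geq R_0$ is forced. Proposition \ref{P:ratio} gives somewhat more than the theorem. For fixed $\delta<1$, \eqref{E:size} shows that $\varphi(B_0)=\cO(\nu^{1-\sigma})$. Hence any fixed initial condition with $\omega_3(0)\neq0$ selects a $y$-bar once $\nu$ is small enough, however large $R_0$ is, and the constant in \eqref{E:ratio} tends to the optimal value $R_0$ as $\nu\to0$.
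\end{Remark}

\begin{Remark}\label{R:energy}
Lemma \ref{L:key} also holds for the linear function $B/\varepsilon$. With that choice, $F$ and $G$ are multiples of $Z-E$ and $\lambda E-Z$, where $Z=X+Y+B$ is the enstrophy and $E=X/\lambda+Y+B/(1+\lambda)$ is the energy. This is the classical argument mentioned in \S\ref{intro}, and it needs $B_0<(\lambda^2-1)Y_0$. Above the level $B_*$, the cubic damping dominates the transfer term in $\dot B$, as was observed for a comparable level in the proof of \cite[Proposition 4.2]{BCS}. That is what permits us to lower the slope of $\varphi$ there. The exponent $\alpha$ is the largest for which the last step in the proof of Lemma \ref{L:key} yields the rate $2\nu\lambda$.
\end{Remark}

Finally, let $1<\delta<\sqrt{3/2}$. The replacement $(\delta,\nu)\mapsto(1/\delta,\nu/\delta^2)$ exchanges $\nu\lambda$ with $\nu$, $a_1$ with $a_3$, $b_1/\nu$ with $b_3/\nu$, and $c_1/\nu$ with $c_3/\nu$, and it reverses the sign of $\varepsilon$. Hence $(\omega_3,\omega_1,-\omega_5,-\bar\omega_7)$ solves \eqref{E:model} with the new parameters. Both $\nu$ and $|\delta^2-1|$ decrease under the replacement. So if $|\delta^2-1|<\eta\le K$, $\nu\le K$ and $1/R_0\le R^*$, Theorem \ref{T:asym} gives
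\[
\frac1{R(t)}\le\Big(\frac2{R_0}+1\Big)e^{-2\nu(1-\delta^{-2})t}\qquad\text{for all }t\geq0,
\]
and an $x$-bar is selected.

%%%%%%%%%%%%%%

\section{Appendix}\label{Appendix}

\textit{The coefficients in Theorem \ref{T:sym}.}
Write $f=r+(1+r)h$ and $h=h_1+h_2+\cO(|\xi|^3)$, with $h_j$ homogeneous of degree $j$. We match powers in the invariance equation, as in \cite{BCS}, but the variables $B$ and $D$ make diagonalization unnecessary. On $\mathcal{M}_r$, \eqref{E:PQ} gives $\dot h=(1+h)D$ and
\[
\dot B=-4\nu B-\frac{2AB}{5\nu},\qquad
\dot D=-2\nu D-\frac{r-1}2B-\frac{1+r}2h_1B-\frac{AD}{5\nu}+D^2+N+\cO(|\xi|^3),
\]
where $N=\frac{r-1}rP_{re}Q_{re}+\frac{r+1}rP_{im}Q_{im}$. Let $\cL$ denote differentiation along the linearized flow:
\[
\cL A=-2\nu A,\quad \cL w=-4\nu w,\quad \cL z=-4\nu z,\quad
\cL P=-2\nu P-\tfrac{r-1}2z,\quad \cL Q=-2\nu Q+\tfrac{r-1}2w .
\]
On homogeneous polynomials of positive degree, the eigenvalues of $\cL$ are sums of the numbers $-2\nu$ and $-4\nu$. So $\cL$ is invertible there, and it suffices to check that \eqref{E:h} solves the equations of degree one and two.

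In degree one, the equation is $\cL h_1=D$. It holds because $\cL D=-2\nu D-\frac{r-1}2B$ and $\cL B=-4\nu B$. In degree two, the equation is
\begin{align*}
\cL h_2&=h_1D+\frac1{2\nu}\Big(-\frac{1+r}2h_1B-\frac{AD}{5\nu}+D^2+N\Big)+\frac{(r-1)AB}{40\nu^3}\\
&=\Big[-\frac{AD}{10\nu^2}+\frac{(r-1)AB}{40\nu^3}\Big]
+\Big[\frac{(3r+1)BD}{16\nu^2}-\frac{(r^2-1)B^2}{64\nu^3}\Big]
+\frac{r-1}r\,\frac{P_{re}Q_{re}}{2\nu}+\frac{r+1}r\,\frac{P_{im}Q_{im}}{2\nu}.
\end{align*}
With $J=wP_{re}-zQ_{re}$, the product rule gives
\begin{align*}
\cL(AD)&=-4\nu AD-\tfrac{r-1}2AB, & \cL(AB)&=-6\nu AB,\\
\cL(BD)&=-6\nu BD-\tfrac{r-1}2B^2, & \cL(B^2)&=-8\nu B^2,\\
\cL(P_{re}Q_{re})&=-4\nu P_{re}Q_{re}+\tfrac{r-1}2J, & \cL J&=-6\nu J-(r-1)wz,\\
\cL(wz)&=-8\nu wz, & \cL(P_{im}Q_{im})&=-4\nu P_{im}Q_{im}.
\end{align*}
Thus $\cL$ maps the four summands of $h_2$ in \eqref{E:h}, in order, to the four required summands. \qed

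\end{document}
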